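# Unbounded orbits for the thermodynamic metrics on outer space and a pressure model for the free factor graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy and pressure metrics on outer space are analogues of the Weil–Petersson metric. Aougab, Clay and Rieck showed that $\mathrm{Out}(F_r)$ has bounded orbits in both when $r\ge4$. For every $r\ge 3$ we determine which invariant subcomplexes containing the Nielsen moves have unbounded orbits. For the entropy metric these include reduced outer space in rank three, and on all of them an automorphism has positive stable translation length exactly when it is fully irreducible. For the pressure metric, each such subcomplex is quasi-isometric to the free factor graph. The main tool is a bound on the gradients of length functions.

## 1. Unbounded orbits

McMullen [M] described the Weil–Petersson metric through the thermodynamic formalism. The description also makes sense for metric graphs, where it was studied by Pollicott and Sharp [PS] and by Kao [K]. Aougab, Clay and Rieck [ACR] investigated whether the resulting metrics can serve $\mathrm{Out}(F_r)$ as the Weil–Petersson metric serves the mapping class group. They found shortcuts that make every orbit bounded in rank at least four, and left rank three undecided. We identify exactly which graphs produce shortcuts. Once these graphs are removed, analogues of Wolpert's gradient estimate [W2] and of Brock's combinatorial model [Br] hold in every rank.

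Fix $r\ge3$. Our graphs are finite and connected, of rank $r$, with all valences at least three. A *loop* is a closed edge path without backtracking, and a *cycle* is an embedded loop. For oriented edges, write $f\to g$ if $g$ starts where $f$ ends and $g\neq\bar f$.

Given edge lengths $\ell$, the *entropy* $\mathfrak h(\ell)$ is the exponential growth rate of the number of loops. Let $M_\ell$ be the matrix with entry $e^{-\ell(f)}$ at $(f,g)$ when $f\to g$, and zero elsewhere. The *pressure* $\mathfrak P(\ell)$ is the logarithm of its spectral radius. Thus $\mathfrak h=1$ if and only if $\mathfrak P=0$.

We regard outer space [CV] as the space of marked metric graphs of entropy one. It has a cell for each marked graph, whose faces are obtained by collapsing forests. A vector $v$ tangent to a cell has the two norms
$$\|v\|_{\mathfrak h}^2=\operatorname{Hess}\mathfrak h(v,v),\qquad \|v\|_{\mathfrak P}^2=\operatorname{Hess}\mathfrak P(v,v).$$
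The associated path metrics are the *entropy metric* and the *pressure metric*.

**Theorem 1.1 (Aougab–Clay–Rieck, [ACR]).** *If $r\ge4$, then $\mathrm{Out}(F_r)$ has bounded orbits on outer space in both metrics.*

A Nielsen move is realized by sliding one end of a petal of a rose around another petal. Call a subcomplex $\mathcal Y$ of outer space *admissible* if it is $\mathrm{Out}(F_r)$-invariant and contains the cells in which these slides take place. Such a subcomplex is connected. We give it its own path metrics $d_{\mathfrak h}$ and $d_{\mathfrak P}$.

Call a graph

- *cohesive* if every cycle meets every connected subgraph of rank at least two;
- *strongly cohesive* if any two cycles meet.

Both properties survive the collapse of a forest, and both hold during a Nielsen slide. So each defines an admissible subcomplex.

Let $\mathcal F$ be the free factor graph. Its vertices are the conjugacy classes of nontrivial proper free factors of $F_r$, and its edges record inclusions. For a point $x$ of outer space, let $\operatorname{sys}(x)$ be the length of a shortest loop, and let $\pi(x)\in\mathcal F$ be the factor generated by one such loop.

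**Theorem 1.2.** *Let $\mathcal Y$ be admissible, with the entropy metric. Then one of the following holds.*

1. *Every graph in $\mathcal Y$ is cohesive. In this case $\pi\colon\mathcal Y\to\mathcal F$ is coarsely Lipschitz and orbits are unbounded. The distance $d_{\mathfrak h}(x,\phi^nx)$ grows linearly if $\phi$ is fully irreducible, and is $O(\sqrt n)$ otherwise.*
2. *Some graph in $\mathcal Y$ is not cohesive, and $\mathrm{Out}(F_r)$ fixes a point of the completion of $\mathcal Y$.*

**Theorem 1.3.** *Let $\mathcal Y$ be admissible, with the pressure metric. Then one of the following holds.*

1. *Every graph in $\mathcal Y$ is strongly cohesive, and $\pi\colon\mathcal Y\to\mathcal F$ is a quasi-isometry. In particular $\mathcal Y$ is unbounded and Gromov hyperbolic.*
2. *Some graph in $\mathcal Y$ is not strongly cohesive, and $\mathrm{Out}(F_r)$ fixes a point of the completion of $\mathcal Y$.*

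The first alternatives are our main results. The second alternatives show that their hypotheses cannot be weakened, and are proved by adapting the shortcut idea of [ACR].

*Reduced outer space* consists of the graphs without separating edges. In rank three these are exactly the cohesive graphs.

**Corollary 1.4.** *Reduced outer space of rank three has infinite diameter in its entropy metric. Every fully irreducible element of $\mathrm{Out}(F_3)$ acts on it with positive stable translation length.*

### Gradient estimates

For a conjugacy class $\alpha$, let $\ell_\alpha$ be the length of the loop representing it. Its derivative along $v$ is $v(\alpha)$, the sum of $v$ over the edges of that loop. Put
$$\Lambda=1+\log^+(1/\operatorname{sys}).$$

**Theorem 1.5.** *For each $L$ there is $K=K(r,L)$ such that the following hold for every primitive class $\alpha$ with $\ell_\alpha\le L$.*

1. *On the closed cell of a cohesive graph, $|v(\alpha)|\le K\ell_\alpha\sqrt\Lambda\,\|v\|_{\mathfrak h}$.*
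2. *On the closed cell of a strongly cohesive graph, $|v(\alpha)|\le K\sqrt{\ell_\alpha}\,\|v\|_{\mathfrak P}$.*

The method of bounding distances by integrating such estimates is due to Wolpert [W1]. Its application to the systole is due to Wu [Wu] and to Bridgeman and Bromberg [BB].

### Notation

The letter $C$ denotes positive constants depending only on $r$, and $|\gamma|$ is the number of edges of a loop. A graph has at most $2r-2$ vertices and $6r-6$ oriented edges, and its valences are at most $2r$.

Paths are finite concatenations of smooth paths in closed cells. Both norms extend continuously to a closed cell. The pressure norms that different cells induce on a common face agree up to a factor $\sqrt{2r-2}$, by Proposition 2.1 below. So the convention used on faces does not affect our results.

##2. Bounding the gradient

### A first-return formula

Fix lengths $\ell$ of entropy one. The matrix $M_\ell$ is irreducible, so there is a positive vector $w$ with
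$$w(f)=e^{-\ell(f)}s(f),\qquad s(f)=\sum_{f\to g}w(g).$$
The probabilities $p(f,g)=w(g)/s(f)$, for $f\to g$, define a Markov chain on oriented edges. It has the stationary measure
$$m(f)=w(\bar f)s(f)=e^{\ell(f)}w(f)w(\bar f).$$
We also have
$$-\log p(f,g)=\ell(f)+\log w(f)-\log w(g). \tag{1}$$
Hence the probability of following a loop $\gamma$ once around is $e^{-\ell(\gamma)}$.

Let $\Gamma_f$ be the set of loops that begin with the oriented edge $f$ and contain it only once. Define
$$T_f=\sum_{\Gamma_f}e^{-\ell(\gamma)}\ell(\gamma),\qquad N_f=\sum_{\Gamma_f}e^{-\ell(\gamma)}|\gamma|,\qquad I_f(v)=\sum_{\Gamma_f}e^{-\ell(\gamma)}v(\gamma)^2.$$
The following is the renewal form of the standard variance formula for pressure.

**Proposition 2.1.** *For every tangent vector $v$,*
$$\sum_{\Gamma_f}e^{-\ell(\gamma)}=1,\qquad \sum_{\Gamma_f}e^{-\ell(\gamma)}v(\gamma)=0,\qquad I_f(v)=T_f\|v\|_{\mathfrak h}^2=N_f\|v\|_{\mathfrak P}^2.$$

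**Proof:** The first identity says that the chain returns to $f$. For nearby $\ell'$, apply it to the entropy one lengths $\mathfrak h(\ell')\ell'$ and $\ell'+\mathfrak P(\ell')\mathbf 1$. This gives
$$\sum_{\Gamma_f}e^{-\mathfrak h(\ell')\ell'(\gamma)}=1=\sum_{\Gamma_f}e^{-\ell'(\gamma)-\mathfrak P(\ell')|\gamma|}.$$
Deleting the row and column of $f$ from $M_\ell$ lowers its spectral radius. So these series converge geometrically and may be differentiated term by term. Put $\ell'=\ell+tv$ and differentiate once and then twice, using $d\mathfrak h(v)=d\mathfrak P(v)=0$. $\Box$

### Strategy

A cycle through $f$ contributes a single term to $I_f(v)$. So Theorem 1.5 reduces to upper bounds on $T_f$ and $N_f$. We obtain these by cutting the chain each time it leaves the cycle. In a cohesive graph, the chain can linger between two cuts only by winding around a cycle, and the entropy of this winding is at most logarithmic in the systole.

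### Preliminary estimates

Fix a cycle $\beta$ of length $b$, and an edge $f$ of $\beta$ with either orientation. Let $\mathcal E$ be the set of oriented edges that start on $\beta$ but do not lie in $\beta$. Put $\lambda=\sum_{g\in\mathcal E}m(g)$.

**Lemma 2.2.** *We have $\lambda\le3e^b(e^b-1)\,m(f)$.*

**Proof:** Let $W=\sum_{\mathcal E}w(g)$. Iterating the equation for $w$ once around $\beta$ gives
$$w(f)=e^{-b}w(f)+\sum_{g\in\mathcal E}e^{-t_g}w(g),\qquad 0<t_g\le b.$$
Therefore
$$\frac W{e^b-1}\le w(f)\le\frac W{1-e^{-b}},$$
and the same holds for every oriented edge in $\beta$. In particular $m(f)\ge W^2/(e^b-1)^2$.

If $g\in\mathcal E$, the successors of $\bar g$ are two oriented edges in $\beta$ and some edges of $\mathcal E$. Thus
$$m(g)=w(g)s(\bar g)\le\frac{3Ww(g)}{1-e^{-b}}.$$
Summing over $\mathcal E$ gives $\lambda\le3W^2/(1-e^{-b})$, and the lemma follows. $\Box$

**Proposition 2.3.** *If the graph is cohesive, then $T_f\le Ce^b(e^b-1)\Lambda$. If it is strongly cohesive, then $N_f\le Ce^{2b}$.*

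**Proof:** The expected number of visits to $g$ between visits to $f$ is $m(g)/m(f)$. Together with (1) and stationarity, this gives
$$m(f)N_f=\sum_gm(g),\qquad m(f)T_f=\sum_gm(g)\ell(g)=\sum_gm(g)H(g),$$
where $H(g)=-\sum_{g'}p(g,g')\log p(g,g')$.

Let $q_g$ be the probability that the chain started at $g$ enters $\mathcal E$ no later than its first return to $g$. Cut the chain at its visits to $\mathcal E$. In the stationary regime, the expected number of visits to $g$ in one piece is $m(g)/\lambda$. This number is also at most $1/q_g$, so
$$m(g)\le\lambda/q_g. \tag{2}$$

A loop that avoids $\mathcal E$ either lies in $\beta$ or is disjoint from $\beta$. By cohesiveness, every connected subgraph disjoint from $\beta$ has rank at most one. So there are two possibilities for $g$:

- No loop through $g$ avoids $\mathcal E$, and $q_g=1$.
- The loops through $g$ that avoid $\mathcal E$ are the powers of one cycle $\gamma$, and $q_g=1-e^{-\ell(\gamma)}$.

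In both cases $q_g\ge1-e^{-\operatorname{sys}}$, and some transition from $g$ has probability at least $1-q_g$. The other transitions have total probability $q\le q_g$, and there are fewer than $2r$ of them. Hence
$$H(g)\le q\left(1+\log\frac{2r}q\right)\le q_g\left(1+\log\frac{2r}{q_g}\right)\le Cq_g\Lambda.$$
By (2) we get $m(f)T_f\le C\lambda\Lambda$.

If the graph is strongly cohesive, no cycle is disjoint from $\beta$. Then $q_g\ge1-e^{-b}$ for all $g$, and (2) gives $m(f)N_f\le C\lambda/(1-e^{-b})$. Both claims now follow from Lemma 2.2. $\Box$

**Proof of Theorem 1.5:** By continuity we may work in the open cell.

Suppose first that $\alpha$ is represented by a cycle, of length $b$, and let $f$ be one of its edges. The other loops of $\Gamma_f$ have total weight $1-e^{-b}$. By Proposition 2.1, the weighted sum of $v$ over them is $-e^{-b}v(\alpha)$. The Cauchy–Schwarz inequality gives
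$$I_f(v)\ge e^{-b}v(\alpha)^2+\frac{e^{-2b}v(\alpha)^2}{1-e^{-b}}=\frac{v(\alpha)^2}{e^b-1}.$$
By Propositions 2.1 and 2.3, in the two cases of the theorem we have
$$v(\alpha)^2\le Ce^b(e^b-1)^2\Lambda\|v\|_{\mathfrak h}^2,\qquad v(\alpha)^2\le Ce^{2b}(e^b-1)\|v\|_{\mathfrak P}^2.$$
These are the required bounds.

Otherwise, as $\alpha$ is not a proper power, its image is a subgraph $G'$ of rank at least two. It has no vertices of valence one, and its total length is at most $L$.

We claim that every cycle $\beta\subset G'$ has length at least $e^{-4L}$. Take an edge $f$ of $\beta$. In $G'$, concatenate a shortest non-backtracking path from $f$ to $\bar f$ with one from $\bar f$ to $f$. Neither path repeats an oriented edge, so we get a loop of $\Gamma_f$ that differs from $\beta$ and has length at most $4L$. Then $e^{-\ell(\beta)}+e^{-4L}\le1$, which proves the claim.

Now choose an oriented edge $f$ that is crossed by $\alpha$ and lies on a cycle of $G'$. By the claim, $\alpha$ is a concatenation of at most $Le^{4L}$ loops of $\Gamma_f$. Each has length at most $L$, and so satisfies $v(\gamma)^2\le e^LI_f(v)$. Since $\ell_\alpha\ge e^{-4L}$, Propositions 2.1 and 2.3 again give both bounds. $\Box$

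## 3. Bounding distance from below

In this section $\mathcal Y$ is admissible. Statements about $d_{\mathfrak h}$ assume that its graphs are cohesive, and statements about $d_{\mathfrak P}$ assume that they are strongly cohesive.

On a closed cell, the systole is the minimum of the lengths of finitely many cycles, and cycles are primitive. To apply Theorem 1.5 we need an upper bound on it.

**Lemma 3.1.** *A graph of entropy one has $\operatorname{sys}\le B=(2r-2)\log(2r-1)$, and has an edge of length at least $\log2$.*

**Proof:** A non-backtracking path with $2r-2$ edges repeats a vertex, so it has length at least $\operatorname{sys}$. A loop of length at most $t$ therefore has at most $(2r-2)(1+t/\operatorname{sys})$ edges. Each edge has at most $2r-1$ successors, so $1=\mathfrak h\le B/\operatorname{sys}$.

If $f$ minimizes $w$, then $w(f)\ge2e^{-\ell(f)}w(f)$. This gives the second claim. $\Box$

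Theorem 1.5 now has the following immediate consequence.

**Corollary 3.2.** *The function $\sqrt\Lambda$ is Lipschitz for $d_{\mathfrak h}$, and $\sqrt{\operatorname{sys}}$ is Lipschitz for $d_{\mathfrak P}$. Both constants are at most $K(r,L)/2$, for any $L\ge B$.*

We use these facts about $\mathcal F$.

**Theorem 3.3 (Bestvina–Feighn, [BF, §3 and §9]).**

1. *The graph $\mathcal F$ is connected and Gromov hyperbolic. An element of $\mathrm{Out}(F_r)$ has positive stable translation length on it if and only if the element is fully irreducible.*
2. *For each $k$ there is $D(k)$ with the following property. If a primitive class crosses some edge of a marked graph at most $k$ times, then it lies within $D(k)$ in $\mathcal F$ of every factor carried by a proper subgraph.*

**Proposition 3.4.** *The map $\pi$ is coarsely Lipschitz for both metrics.*

**Proof:** Put $L=3B$, $K=K(r,L)$ and $\delta=1/(2K)$. Let $\alpha$ be a systole of $x$. We claim that $\ell_\alpha<L$ along every path of length at most $\delta$ starting at $x$. It suffices to prove this up to the first time that $\ell_\alpha=L$, so Theorem 1.5 applies.

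For the pressure metric, integration gives $\sqrt{\ell_\alpha}\le\sqrt B+1/4<\sqrt L$.

For the entropy metric, Corollary 3.2 gives $\sqrt\Lambda\le2\sqrt{\Lambda(x)}$ along the path. Therefore
$$\log\ell_\alpha\le\log\operatorname{sys}(x)+2K\delta\sqrt{\Lambda(x)}\le\log\operatorname{sys}(x)+\Lambda(x)\le1+\log B<\log L.$$
This proves the claim.

At the endpoint $y$ of the path, $\alpha$ crosses a longest edge at most $L/\log2$ times. By Theorem 3.3, the distance from $\pi(x)$ to $\pi(y)$ is at most $C$. Subdividing an arbitrary path into pieces of length at most $\delta$ finishes the proof. $\Box$

Taking $x=y$ shows that the choice of systole changes $\pi$ by a bounded amount. So $\pi$ is coarsely equivariant, and orbits of fully irreducible elements grow linearly.

## 4. Graphs with infinite edges

We turn to upper bounds. In this section $\mathcal Y$ is any admissible subcomplex.

An *extended length function* on a marked graph assigns lengths in $[0,\infty]$ to the edges, subject to two conditions. The edges of length zero form a forest. In the subgraph of edges of finite length, one component has entropy one and the others have smaller entropy. We use the coordinates $u_g=e^{-\ell(g)/2}\in[0,1]$.

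**Lemma 4.1.** *An extended length function on a graph of $\mathcal Y$ determines a point of the completion of $\mathcal Y$, in either metric. Along a path that is smooth in the coordinates $u_g$, distance is bounded by length. Here length is computed by Proposition 2.1, with $f$ on a cycle of the component of entropy one.*

**Proof:** With the row and column of $f$ deleted, $M_\ell$ has spectral radius less than one. Let $u^\gamma$ be the product of the $u_g$ along $\gamma$. Then $\Phi(u)=\sum_{\Gamma_f}(u^\gamma)^2$ is analytic near the given point, and the nearby extended length functions are the solutions of $\Phi=1$ in the cube.

Some edge has $0<u_g<1$ and $\partial\Phi/\partial u_g>0$. So the solutions form a manifold with corners whose interior lies in the open cell. On it we have
$$I_f=4\sum_{\Gamma_f}(du^\gamma)^2,\qquad T_f=-\sum_{\Gamma_f}(u^\gamma)^2\log\big((u^\gamma)^2\big),\qquad N_f=\sum_{\Gamma_f}(u^\gamma)^2|\gamma|.$$
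These are continuous up to the boundary, and the last two are positive. The lemma follows by approximating points and paths from the interior. $\Box$

In particular, a path has length zero if every loop of $\Gamma_f$ keeps the same length, finite or infinite.

For computations, suppose the entropy one lengths are a regular level set of a function $F$. Implicit differentiation, as in Proposition 2.1, gives
$$\|v\|_{\mathfrak h}^2=-\frac{\operatorname{Hess}F(v,v)}{dF(\ell)},\qquad \|v\|_{\mathfrak P}^2=-\frac{\operatorname{Hess}F(v,v)}{dF(\mathbf 1)}. \tag{3}$$
Let $y(t)=1/(1+e^t)$. Then
$$y'=-y(1-y),\qquad y''\,\dot t^2=\left(\frac1y-\frac1{1-y}\right)\dot y^2.$$

### Roses

On a rose put $y_i=y(\ell_i)$. The equation for $w$ shows that the entropy is one exactly when $\sum y_i=1/2$. So (3) gives the following formulas (compare [ACR]):
$$\|v\|_{\mathfrak h}^2=\frac{\sum\left(\frac1{y_i}-\frac1{1-y_i}\right)\dot y_i^2}{\sum y_i(1-y_i)\ell_i},\qquad \|v\|_{\mathfrak P}^2=\frac{\sum\left(\frac1{y_i}-\frac1{1-y_i}\right)\dot y_i^2}{\sum y_i(1-y_i)}. \tag{4}$$

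Suppose $(a,b)$ extends to a basis of $F_r$, and let $0<\eta\le1/4$. Let $P_\eta(a,b)$ be the point of the completion given by the rose with $y_a=\frac12-\eta$, $y_b=\eta$, and all other petals infinite.

By Nielsen reduction [LS, §I.2], two bases with some elements in common differ by Nielsen moves that leave those elements unchanged. Sliding an end of an infinite petal around any other petal is a path of length zero. Thus $P_\eta(a,b)$ does not depend on the rest of the basis.

**Lemma 4.2.** *Let $\tau=\log(1/\eta)$.*

1. *We have $d_{\mathfrak h}(P_{1/4}(a,b),P_\eta(a,b))\le C\sqrt\tau$. For $\eta'\le\eta$, we have $d_{\mathfrak P}(P_\eta(a,b),P_{\eta'}(a,b))\le C\sqrt\eta$.*
2. *Suppose $(a,b,c)$ extends to a basis. The path of roses with $y_a=\frac12-\eta$ and $y_b+y_c=\eta$ joins $P_\eta(a,b)$ to $P_\eta(a,c)$. It has entropy length at most $C/\sqrt\tau$ and pressure length at most $C\sqrt\eta$.*
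3. *Suppose bases $(a,b,\dots)$ and $(a,b',\dots)$ differ by $k$ Nielsen moves leaving $a$ unchanged. Then $P_\eta(a,b)$ and $P_\eta(a,b')$ are at entropy distance at most $Ck/\sqrt\tau$ and at pressure distance at most $Ck\sqrt\eta$.*

**Proof:** On all these roses the first denominator in (4) is at least $\frac34\eta\log(1/\eta-1)\ge\eta\tau/C$. The second is at least $1/4$.

In (1) the numerator is at most $C\dot\eta^2/\eta$. The two speeds are therefore at most $C|\dot\tau|/\sqrt\tau$ and $C|\dot\eta|/\sqrt\eta$, and we integrate.

In (2) the square root of the numerator has integral at most
$$\int_0^\eta\sqrt{\frac1y+\frac1{\eta-y}}\,dy=\pi\sqrt\eta.$$

For (3), a move that does not change the second basis element does not change the point. For a move that does change it, use (2) to pass to the third basis element, make the move there, and use (2) to return. $\Box$

**Proposition 4.3.** *If $\phi$ is not fully irreducible, then $d_{\mathfrak h}(x,\phi^nx)=O(\sqrt n)$.*

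**Proof:** We may replace $\phi$ by a power, and $x$ by any point of the completion.

Suppose first that an automorphism $\psi$ fixes a primitive element $a$. Choose a basis $(a,b,\dots)$. It differs from its image under $\psi$ by some number $k$ of moves leaving $a$ unchanged, and hence from its image under $\psi^n$ by $kn$ such moves. Lemma 4.2 gives
$$d_{\mathfrak h}\big(P_{1/4}(a,b),\psi^nP_{1/4}(a,b)\big)\le C\sqrt\tau+\frac{Ckn}{\sqrt\tau}.$$
Taking $\tau=n+2$ proves the proposition for $\psi$.

In general we may assume that $\phi$ is an automorphism preserving $A=\langle a_1,\dots,a_j\rangle$, where $a_1,\dots,a_r$ is a basis and $1\le j<r$. If $j=1$, then $\phi^2$ fixes $a_1$ and we are done. If $j\ge2$, let $\psi$ agree with $\phi$ on $A$ and fix $a_{j+1},\dots,a_r$. Then
$$\phi^nP_{1/4}(a_1,a_2)=P_{1/4}(\phi^na_1,\phi^na_2)=\psi^nP_{1/4}(a_1,a_2),$$
and the first case applies because $\psi$ fixes $a_r$. $\Box$

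Propositions 3.4 and 4.3 prove the first alternative of Theorem 1.2.

### The pressure model

By Lemma 4.2, the limit
$$Q(a)=\lim_{\eta\to0}P_\eta(a,b)$$
exists in the pressure completion and depends only on the conjugacy class of $a$.

**Lemma 4.4.** *Every cell has pressure diameter at most $C$.*

**Proof:** By (1), $-v(\gamma)$ is the sum of $\dot p/p$ over the transitions of $\gamma$. These increments have conditional mean zero, so they are orthogonal up to the first return to $f$. Hence
$$I_f(v)=\sum_g\frac{m(g)}{m(f)}\sum_{g\to g'}\frac{\dot p(g,g')^2}{p(g,g')}.$$
Dividing by $N_f=\sum_g m(g)/m(f)$, we see that $\|v\|_{\mathfrak P}$ is at most twice the Euclidean speed of the vector $\sqrt p$.

The map $\ell\mapsto(e^{-\ell},\sqrt p)$ identifies the cell with a bounded connected semialgebraic set. Such a set has finite diameter in its intrinsic Euclidean metric [YC, Chapter 4]. There are finitely many orbits of cells, so the bound is uniform. $\Box$

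**Proposition 4.5.** *For $x,y\in\mathcal Y$ we have $d_{\mathfrak P}(x,y)\le C\,d_{\mathcal F}(\pi(x),\pi(y))+C$.*

**Proof:** If $(a,b)$ extends to a basis, then $P_{1/4}(a,b)=P_{1/4}(b,a)$. So $d_{\mathfrak P}(Q(a),Q(b))\le C$ by Lemma 4.2.

Suppose $a$ and $a'$ are primitive in the same proper free factor. Choose $c$ primitive in a complementary factor. Both $(a,c)$ and $(a',c)$ extend to bases, so $d_{\mathfrak P}(Q(a),Q(a'))\le C$. Choosing a primitive element in each vertex of a path in $\mathcal F$, we obtain
$$d_{\mathfrak P}(Q(a),Q(a'))\le C\,d_{\mathcal F}(\langle a\rangle,\langle a'\rangle)+C$$
for all primitive $a$ and $a'$.

Finally, let $a$ represent a systole of $x$. Collapse a maximal tree containing all but one edge of this cycle. This gives a rose in the closed cell of $x$ with $a$ as a petal. By Lemma 4.4, $d_{\mathfrak P}(x,Q(a))\le C$. $\Box$

Every cyclic factor is the unique systole of some rose, so $\pi$ is coarsely onto. Propositions 3.4 and 4.5 and Theorem 3.3 now prove the first alternative of Theorem 1.3.

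## 5. Shortcuts

Suppose a graph has two disjoint connected subgraphs. Enlarge them to disjoint connected subgraphs that together contain every vertex, and collapse a maximal tree in each. The result has two vertices, each carrying at least as many petals as the rank of the corresponding subgraph.

Choose an edge $\sigma$ joining the two vertices. Collapsing $\sigma$ gives a rose. If the original graph occurs in $\mathcal Y$, then by invariance the two-vertex graph occurs with every marking of this rose.

**Proof of Theorem 1.2(2):** We have a two-vertex graph with petals $a,b$ at one vertex and a petal $c$ at the other. Here $(a,b,c)$ can be any triple that extends to a basis. Give infinite length to all edges other than $a$, $b$, $c$ and $\sigma$. We will show that
$$P_{1/4}(a,b)=\lim_{\eta\to0}P_\eta(c,a) \tag{5}$$
in the entropy completion.

Start at $P_{1/4}(a,b)$, where $\ell_\sigma=0$ and $\ell_c=\infty$. Increase $\ell_\sigma$ to $\infty$, and then decrease $\ell_c$ until $y(\ell_c)=\frac12-\eta$. Both steps have length zero.

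Now fix $\ell_c$ and decrease $\ell_\sigma$ to $0$, adjusting $\ell_a=\ell_b$ to keep the entropy equal to one. The paths that cross $\sigma$, wind around $c$ and cross back have total weight $e^{-\theta}$, where
$$\theta=2\ell_\sigma-R,\qquad R=\log\frac2{e^{\ell_c}-1}=\log\frac{1-2\eta}{2\eta}.$$
Solving the equation for $w$, we find that the entropy is one exactly when
$$F=2y(\ell_a)+2y(\ell_b)+y(\theta)=1.$$

Use the parameter $z=y(\theta)\in[0,1-2\eta]$, so that $y(\ell_a)=(1-z)/4$. Along our path $\theta$ is an affine function of $\ell_\sigma$, so
$$\operatorname{Hess}F(v,v)\le\frac{\dot z^2}{1-z}+\left(\frac1z-\frac1{1-z}\right)\dot z^2=\frac{\dot z^2}z.$$
Since $\theta$ increases with $\ell_c$, we also have
$$-dF(\ell)\ge\tfrac34(1-z)(\ell_a+2z\ell_\sigma).$$
Here
$$\ell_a=\log\frac{3+z}{1-z}\ge1,\qquad \ell_a+2\ell_\sigma=R+\log\frac{3+z}z\ge R.$$
So $\ell_a+2z\ell_\sigma\ge\max(1,zR)$. By (3), the path has length at most
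$$C\int_0^1\frac{dz}{\sqrt{z(1-z)\max(1,zR)}}.$$
As $\eta\to0$ we have $R\to\infty$, and this integral tends to zero by dominated convergence.

The path ends at the rose with $y_c=\frac12-\eta$ and $y_a=y_b=\eta/2$. By Lemma 4.2(2), its distance to $P_\eta(c,a)$ also tends to zero. This proves (5).

By Lemma 4.2(3), the limit in (5) depends only on $c$. Call it $Z(c)$. Applying (5) to the triples $(a,b,c)$, $(a,b,ac)$, $(c,b,ac)$ and $(c,b,a)$ gives
$$Z(c)=P_{1/4}(a,b)=Z(ac)=P_{1/4}(c,b)=Z(a).$$
Thus $Z$ is constant on each basis. Bases that differ by a Nielsen move share an element, so $Z$ is constant. Its value is fixed by $\mathrm{Out}(F_r)$. $\Box$

**Proof of Theorem 1.3(2):** Now we have a two-vertex graph with a petal $a$ at one vertex and a petal $b$ at the other. Give infinite length to all edges other than $a$, $b$ and $\sigma$, and put
$$s=\frac1{e^{\ell_a}-1},\qquad t=\frac1{e^{\ell_b}-1}.$$
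The entropy is one exactly when $F=\log(4st)-2\ell_\sigma=0$. So these graphs are parametrized by the region $4st\ge1$, whose boundary consists of roses. Formula (3) gives
$$\|v\|_{\mathfrak P}^2=\frac1{4+s+t}\left(\frac{\dot s^2}{s(1+s)}+\frac{\dot t^2}{t(1+t)}\right)\le\frac{(\dot s/s)^2+(\dot t/t)^2}{s+t}.$$

Move along coordinate segments from $(R,\frac1{4R})$ to $(R,R)$, and then to $(\frac1{4R},R)$. This path has length at most $2\log(4R^2)/\sqrt R$. As $R\to\infty$, its length tends to zero and its endpoints tend to $Q(a)$ and $Q(b)$. So $Q$ is constant on each basis. As before, $Q$ is constant and its value is a fixed point. $\Box$

**Proof of Corollary 1.4:** Suppose a graph of rank three is not cohesive. The associated two-vertex graph has three petals, so $\sigma$ is the only edge joining its vertices. Hence $\sigma$ separates the original graph.

Conversely, the two sides of a separating edge have ranks one and two, so a graph with such an edge is not cohesive. Thus reduced outer space is the subcomplex of cohesive graphs, and Theorem 1.2(1) applies. $\Box$

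### Accuracy of bounds

Corollary 3.2 and Lemma 4.2(1) show that, among cohesive graphs, the entropy distance from a fixed point to $\{\operatorname{sys}\le\epsilon\}$ is comparable to $\sqrt{\log(1/\epsilon)}$ as $\epsilon\to0$. So the factor $\sqrt\Lambda$ in Theorem 1.5 cannot be replaced by a smaller power of $\Lambda$. We have not proved a lower bound matching Proposition 4.3.
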